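\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathscr D}
\newcommand{\C}{\mathscr C}
\newcommand{\U}{\mathscr U}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{The Weyl--Horn theorem for bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weyl--Horn theorem describes the diagonals of the triangular matrices with given singular values. We consider the same problem for upper triangular operators whose modulus is an arbitrary bounded positive operator $A$. Our main result is that for injective $A$ these diagonals are exactly the exponentials of the diagonals of $\log A$, and that a kernel is accounted for by a non-Blaschke condition. No closures are taken and nothing is assumed about the spectrum. The invertible case is an infinite dimensional form of Kostant's nonlinear convexity theorem, and it holds for every countable complete nest in a von Neumann algebra. As consequences we obtain a multiplicative carpenter's theorem, an explicit solution for compact operators, and a description of admissible sequences by infinite products.
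\end{abstract}
\maketitle

\section{Introduction}

In 1954 Horn proved the converses of two theorems on the spectra of matrices. The first, due to Schur, compares the diagonal of a selfadjoint matrix with its eigenvalues. The second, due to Weyl, compares the eigenvalues of an arbitrary matrix with its singular values. Both are expressed by majorization.

\begin{definition}
Let $c,d\in\mathbb R^n$ have nonincreasing rearrangements $c^*,d^*$. We write $d\prec_w c$ if $\sum_{j\le m}d_j^*\le\sum_{j\le m}c_j^*$ for $1\le m\le n$, and $d\prec c$ if in addition equality holds for $m=n$.
\end{definition}

Functions of sequences will always be taken entrywise.

\begin{theorem}\label{T:finite}
Let $d,\mu\in\mathbb R^n$.
\begin{enumerate}
\item[(i)] \cite{Schur,Horn1} There is a selfadjoint matrix with eigenvalues $\mu$ and diagonal $d$ if and only if $d\prec\mu$.
\item[(ii)] \cite{Weyl,Horn2} There is an upper triangular matrix with singular values $e^\mu$ and diagonal $e^d$ if and only if $d\prec\mu$.
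\end{enumerate}
\end{theorem}

Part (i) has a long infinite dimensional history. Let $H$ be a separable complex Hilbert space and $\N=\{1,2,\dots\}$. For a selfadjoint operator $B$, denote by $\D(B)$ the set of sequences $\langle (Be_j,e_j)\rangle$, where $\{e_j\}$ runs over the orthonormal bases contained in the domain of $B$. For bounded $B$, Neumann \cite{Neumann} computed the $\ell^\infty$-closure of $\D(B)$. Kadison discovered that the set itself carries an obstruction which the closure does not see.

\begin{theorem}\label{T:Kadison}\cite{Kadison}
Let $P$ be a projection and $0\le\xi_j\le1$. Put $a=\sum_{\xi_j\le1/2}\xi_j$ and $b=\sum_{\xi_j>1/2}(1-\xi_j)$. Then $\xi\in\D(P)$ if and only if $\sum_j\xi_j=\tr(P)$, $\sum_j(1-\xi_j)=\tr(I-P)$, and either $a+b=\infty$ or $a-b\in\mathbb Z$.
\end{theorem}

Kaftal and Larson \cite{KL} call a sequence $\xi$ admissible for $A\in B(H)_+$, and write $\xi\in\Adm(A)$, if $A=\sum_j\xi_jP_j$ strongly for some rank one projections $P_j$. With $R_A$ the range projection of $A$, one has (\cite[Proposition 1.7]{KL}, see also \cite{AMRS})
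\begin{equation}\label{e:bridge}
\Adm(A)=\bigcup\{\D(VAV^*)\mid V:H\to\ell^2,\ V^*V=R_A\}.
\end{equation}
In these terms they extended the sufficiency part of Theorem \ref{T:Kadison}, the carpenter's theorem, to sums of projections.

Much more is known today. Following work on positive compact operators \cite{GM,KW,LW}, on finite spectra \cite{BJ} and on non-Blaschke sequences \cite{MT}, Bownik and Jasper \cite{BJ1,BJ2} determined $\D(B)$ for bounded $B$, apart from the so-called kernel problem for three special classes. They solved that problem for compact operators in \cite{BJ3}; the kernel problems are also the subject of \cite[Part III]{Zhao}. The answers involve integrality conditions, trace inequalities and the convergence of auxiliary series, and they depend on the precise multiplicities of eigenvalues.

This paper concerns part (ii) of Theorem \ref{T:finite}. An operator $T$ is upper triangular in an orthonormal basis $\{e_j\}$ if $Te_n\in\spn\{e_1,\dots,e_n\}$ for all $n$. Such a basis exists precisely when the root vectors of $T$ have dense span, and the diagonal entries are then eigenvalues of $T$.

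\begin{definition}\label{D:Tri}
For $A\in B(H)_+$, we denote by $\Tri(A)$ the set of nonnegative sequences $t$ for which some operator $T$ with $|T|=A$ is upper triangular with diagonal $t$ in some orthonormal basis.
\end{definition}

Weyl's inequalities for compact operators are classical (see \cite[Chapter II]{GK}), but we know of no description of $\Tri(A)$ comparable to those of $\D(B)$. Our main theorem shows that the two problems are the same, down to their finest obstructions, and it determines the effect of a kernel, where there is no logarithm.

\begin{theorem}\label{T:main}
Let $H$ be infinite dimensional, let $A\in B(H)_+$, let $k=\dim\ker A\le\infty$, and let $A_0$ be the restriction of $A$ to $(\ker A)^\perp$.
\begin{enumerate}
\item[(i)] If $k=0$, then $\Tri(A)=\{e^d\mid d\in\D(\log A)\}$.
\item[(ii)] If $k\ge1$, then a nonnegative sequence $t$ belongs to $\Tri(A)$ if and only if there are a set $Z\subset\{j\mid t_j=0\}$ with $|Z|\le k$ and a sequence $d\in\D(\log A_0)$, indexed by $\N\setminus Z$, such that $t_j\le e^{d_j}$ for all $j\notin Z$ and
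$$\text{either}\quad |Z|=k\quad\text{or}\quad\sum_{j\notin Z}\big(1-t_je^{-d_j}\big)=\infty.$$
\end{enumerate}
\end{theorem}

Thus each of the results quoted above becomes a theorem on the eigenvalues of nonselfadjoint operators. The proof uses none of them except Theorem \ref{T:finite}.

For invertible $A$ we prove an operator valued statement. Let $\M\subset B(H)$ be a von Neumann algebra and let $\{E_j\}_{j\in J}$ be nonzero projections in $\M$ with sum $I$, indexed by a linearly ordered set $J$. For a positive invertible $G\in\M$, the Schur complement $S_j(G)\in E_j\M E_j$ is defined by
\begin{equation}\label{e:Schur}
(S_j(G)x,x)=\min\Big\{(G(x+y),x+y)\ \Big|\ y\in\bigoplus_{i<j}E_iH\Big\},\qquad x\in E_jH.
\end{equation}
For selfadjoint $B\in\M$ put
$$E(B)=\sum_jE_jBE_j,\qquad \Delta(B)=\sum_j\log S_j(e^B).$$
If $e^B=T^*T$ with $T$ and $T^{-1}$ block upper triangular, then $S_j(e^B)=|E_jTE_j|^2$. So $\Delta$ is, up to a factor $2$, the Iwasawa projection.

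\begin{theorem}\label{T:nest}
Assume that $J$ contains no copy of the ordered set $\mathbb Q$. Let $B\in\M$ be selfadjoint and let $\U(B)$ be its unitary orbit in $\M$. Then
$$\Delta(\U(B))=E(\U(B)).$$
\end{theorem}

The hypothesis says that the complete nest with atoms $E_j$ is countable. By Larson's theorem \cite{Larson}, the countable complete nests are exactly those along which every positive invertible operator on $H$ has a factorization $T^*T$ as above.

For matrices and rank one $E_j$, Theorem \ref{T:nest} is the equality of the images in Kostant's linear and nonlinear convexity theorems \cite{Kostant}. Duistermaat \cite{Duistermaat} explained this equality by deforming one projection into the other along a scaling parameter. His argument is related to the method of Kashiwara and Vergne \cite{KV}, and it was taken further in Poisson geometry \cite{GW,AMW,Boalch}. We borrow the idea of this deformation. It cannot be applied directly, because triangular truncation is unbounded on $B(H)$; in fact, the Iwasawa decomposition of the invertible group is not a diffeomorphism \cite[Proposition 1.1]{Beltita}. We construct the deformation for two blocks only, by a formula that makes sense in any C*-algebra. That generality yields a continuity property in the strong topology, which in turn lets us compose infinitely many deformations and still obtain a unitary.

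Section 2 contains the elementary properties of $\Tri(A)$ and three corollaries of the main theorem. Theorem \ref{T:nest} is proved in Section 3. In Section 4 we pass to noninvertible $A$, where $\log A$ is unbounded and the deformation is no longer available. There we split off bounded summands for as long as possible and solve both problems on what remains. The notions of excess and decoupling used in that step come from \cite{BJ1,BJ2}.

\section{Preliminary results on triangular operators}

We allow finite dimensional spaces, and hence finite sequences, in the definitions of $\D(B)$ and $\Tri(A)$.

\begin{proposition}\label{P:GS}
Let $A\in B(H)_+$ be injective and let $t$ be a nonnegative sequence. The following are equivalent, and they imply that $t_n>0$ for all $n$.
\begin{enumerate}
\item[(i)] $t\in\Tri(A)$.
\item[(ii)] There is an orthonormal basis $\{f_j\}$ with $t_n=\dist(Af_n,\spn\{Af_j\mid j<n\})$ for all $n$.
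\item[(iii)] There is an orthonormal basis $\{f_j\}$ with $t_1^2\cdots t_n^2=\det[(A^2f_i,f_j)]_{i,j\le n}$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conditions (ii) and (iii) are equivalent by the formula for Gram determinants, and the distances are positive because $A$ is injective. Let $T$ be upper triangular in $\{f_j\}$ with $|T|=A$. Then $T$ maps $\spn\{f_j\mid j<n\}$ onto itself, and $\|Tx\|=\|Ax\|$ for all $x$. This gives (ii). Conversely, assume (ii). The Gram--Schmidt process turns $\{Af_j\}$ into an orthonormal basis $\{g_j\}$. If $W$ is the unitary with $Wg_j=f_j$, then $WA$ is upper triangular in $\{f_j\}$ with diagonal $t$.
\end{proof}

\begin{remark}
When $A$ is invertible, the sequences $\{Af_j\}$ are the Riesz bases with frame operator $A^2$. So while $\Adm(A^2)$ records the squared norms of the frames with this frame operator, $\Tri(A)$ records the Gram--Schmidt norms of the Riesz bases.
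\end{remark}

The following is a variant of the block majorization of \cite{KW}. For countable families $c$ and $d$ we write $d\prec_b c$ if their index sets have partitions into finite sets $F_m$ and $G_m$ with $|F_m|=|G_m|$ and $d|_{G_m}\prec c|_{F_m}$ for all $m$. We write $d\prec_{wb}c$ if this holds with $\prec_w$ in place of $\prec$. For a selfadjoint $B$ that is bounded above, put
$$\C(B)=\D(B)\cap\{d\mid e^d\in\Tri(e^B)\}.$$

\begin{lemma}\label{L:elem}
\begin{enumerate}
\item[(i)] A complex sequence $\lambda$ is the diagonal of an upper triangular operator with modulus $A$ if and only if $|\lambda|\in\Tri(A)$.
\item[(ii)] The sets $\Tri(A)$, $\D(B)$ and $\C(B)$ are invariant under permutations. We may therefore index their elements by arbitrary countable sets.
\item[(iii)] If $B=\bigoplus_mB_m$ and $c_m\in\C(B_m)$, then the concatenation $\bigoplus_mc_m$ belongs to $\C(B)$.
\item[(iv)] If $c\in\C(B)$ and $d\prec_bc$, then $d\in\C(B)$.
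\end{enumerate}
\end{lemma}

\begin{proof}
For (i), multiply on the left by a diagonal unitary. For (iii), interleave the bases.

(ii) Only $\Tri(A)$ needs an argument. Let $T$ be upper triangular in $\{e_j\}$ with diagonal $t$. Let $x_j$ be the component of $e_j$ in the root subspace for $t_j$ of the restriction of $T$ to $\spn\{e_1,\dots,e_j\}$. Then $x_1,\dots,x_j$ is a basis of that span, and
$$(T-t_jI)x_j\in\spn\{x_i\mid i<j,\ t_i=t_j\}.$$
Every rearrangement of $t$ is produced by a permutation that keeps equal entries in their original order. Orthonormalizing the $x_j$ in the permuted order gives the required basis.

(iv) By (ii) we may assume that the sets $F_m=G_m$ are intervals. To see that $d\in\D(B)$, apply Theorem \ref{T:finite}(i) and the transitivity of $\prec$ to each diagonal block of $B$. Next let $T$ be upper triangular with modulus $e^B$, diagonal $e^c$ and diagonal blocks $T_m$. By Theorem \ref{T:finite}(ii) there are unitary matrices $U_m,V_m$ such that $U_mT_mV_m$ is upper triangular with diagonal $e^d|_{G_m}$. The operator $(\bigoplus U_m)T(\bigoplus V_m)$ is upper triangular with diagonal $e^d$, and its modulus is unitarily equivalent to $e^B$.
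\end{proof}

When $B$ is unbounded, the equality of the sums is no longer needed. For $\D(B)$, results like part (i) of the next lemma are due to Bownik, Jasper and Siudeja \cite{BJS}.

\begin{lemma}\label{L:weak}
Let $c\in\C(B)$. Then $d\in\C(B)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $c$ and $d$ are nonincreasing, $c_j\to-\infty$, and $\sum_{j\le n}d_j\le\sum_{j\le n}c_j$ for all $n$;
\item[(ii)] $\inf_jc_j=-\infty$ and $d\prec_{wb}c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We find $g$ with $d\prec_bg\prec_bc$. Let $C(n)$ and $D(n)$, $n\ge0$, be the partial sums of $c$ and $d$. Both functions are concave, and $d_n\le C(n)/n\to-\infty$. The affine function $\ell_m(n)=D(m)+(n-m)d_m$ dominates $D$. For fixed $n$ and $m>n$ we have $\ell_m(n)-D(n)\ge d_{n+1}-d_m$, which tends to $\infty$ with $m$. For fixed $m$ we have $\ell_m(n)-C(n)\to\infty$ as $n\to\infty$. Hence we can choose $m_1<n_1<m_2<n_2<\cdots$ so that $\ell_{m_i}(n_l)\ge C(n_l)$ for all $i$ and $l$.

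The function $G=\min(C,\inf_i\ell_{m_i})$ is concave and lies between $D$ and $C$. It equals $C$ at every $n_l$ and $D$ at every $m_i$. Its sequence of increments $g$ is therefore majorized by $c$ on each interval $(n_{l-1},n_l]$, and majorizes $d$ on each interval $(m_{i-1},m_i]$, where $n_0=m_0=0$.

(ii) Assume first that $d\le c$ entrywise. Partition the index set into infinite subsets on each of which $c_j\to-\infty$. On each subset the nonincreasing rearrangements of $c$ and $d$ satisfy the hypotheses of (i). So again $d\prec_bg\prec_bc$ for some $g$. In general, lower the smallest entry of each block of $c$ until the block has the same sum as the corresponding block of $d$. This gives $c'\le c$ with $d\prec_bc'$.
\end{proof}

We now derive some consequences of Theorem \ref{T:main}; they are not used in its proof. The first is immediate.

\begin{corollary}\label{C:carpenter}
Let $P$ be a projection, $0<r<s$, and $A=r(I-P)+sP$. Then $t\in\Tri(A)$ if and only if $t_j=r^{1-\xi_j}s^{\xi_j}$ for a sequence $\xi$ that satisfies the conditions of Theorem \ref{T:Kadison}.
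\end{corollary}

For example, let $A$ have spectrum $\{1,4\}$, both points having infinite multiplicity. A sequence that consists of infinitely many $1$'s, infinitely many $4$'s and a finite number of $2$'s belongs to $\Tri(A)$ exactly when that number is even.

The second consequence is that sums can be replaced by products in the definition of admissibility.

\begin{corollary}\label{C:Adm}
Let $A\in B(H)_+$ and $\xi\in\ell^\infty_+$. Then $\xi\in\Adm(A)$ if and only if there are rank one projections $P_j$ such that
$$\big|e^{-\xi_nP_n}\cdots e^{-\xi_2P_2}e^{-\xi_1P_1}\big|\to e^{-A}\quad\text{strongly}.$$
\end{corollary}

\begin{proof}
Denote the product by $C_n$, with $C_0=I$. We claim that such projections exist if and only if there are vectors $w_j$ with
\begin{equation}\label{e:w}
\sum_{j=1}^\infty w_j\otimes w_j=I-e^{-2A},\qquad \det\Big(I-\sum_{j\le n}w_j\otimes w_j\Big)=e^{-2(\xi_1+\dots+\xi_n)}\quad\text{for all }n.
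\end{equation}
Given the $P_j$, the difference $C_{n-1}^*C_{n-1}-C_n^*C_n=(1-e^{-2\xi_n})C_{n-1}^*P_nC_{n-1}$ has the form $w_n\otimes w_n$, and \eqref{e:w} follows. Given the $w_j$, assume that $P_1,\dots,P_{n-1}$ have been chosen with $C_{n-1}^*C_{n-1}=I-\sum_{j<n}w_j\otimes w_j$, and put $v=(C_{n-1}^*)^{-1}w_n$. Then
$$I-\sum_{j\le n}w_j\otimes w_j=C_{n-1}^*(I-v\otimes v)C_{n-1}.$$
Taking determinants gives $1-\|v\|^2=e^{-2\xi_n}$. So $I-v\otimes v=e^{-2\xi_nP_n}$ for a rank one projection $P_n$, and the claim follows by induction.

By the polar decomposition of the analysis operator, the Gram matrices of the sequences satisfying the first equation in \eqref{e:w} are exactly the operators $V(I-e^{-2A})V^*=I-e^{-2VAV^*}$ with $V$ as in \eqref{e:bridge}. The determinant in \eqref{e:w} is then the $n$th leading principal minor of $e^{-2VAV^*}$. By Proposition \ref{P:GS}, we can solve \eqref{e:w} if and only if $e^{-\xi}\in\Tri(e^{-VAV^*})$ for some such $V$. Now apply Theorem \ref{T:main}(i) and \eqref{e:bridge}.
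\end{proof}

For compact operators the main theorem becomes completely explicit. When $A$ has a kernel, Weyl's inequalities alone do not suffice.

\begin{corollary}\label{C:compact}
Let $A\in B(H)_+$ be compact with infinitely many nonzero eigenvalues $s_1\ge s_2\ge\cdots$, and let $k=\dim\ker A$. Let $t$ be a nonnegative null sequence with $z\le\infty$ zero entries. Denote by $\pi_n$ the product of the $n$ largest entries of $t$, and let $\rho_n=s_1\cdots s_n$. Then $t\in\Tri(A)$ if and only if $\pi_n\le\rho_n$ for all $n$ and one of the following holds:
\begin{enumerate}
\item[(a)] $z=k$;
\item[(b)] $z<k$ and $\pi_n/\rho_n\to0$;
\item[(c)] $z>k\ge1$ and $\sup_n\pi_n/\rho_{n+p}<\infty$ for every integer $p$ with $1\le p\le z-k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\pi_0=\rho_0=1$. By the min-max principle and Lemma \ref{L:weak}(i) with $c=\log s$, a strictly positive infinite sequence $t'$ has $\log t'\in\D(\log A_0)$ if and only if
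\begin{equation}\label{e:Weyl}
\prod_{j\in F}t_j'\le\rho_{|F|}\quad\text{for every finite set }F.
\end{equation}
This settles the case $k=0$. Let $k\ge1$.

Assume that $Z$ and $t'=e^d$ are as in Theorem \ref{T:main}(ii). Then $\pi_n\le\rho_n$. If $z<k$, then $z$ is finite and $|Z|<k$. Hence the product of the ratios $t_j/t'_j\le1$ over the nonzero entries of $t$ vanishes, and \eqref{e:Weyl} gives (b). If $z>k$ and $p\le z-k$, then at least $p$ zeros of $t$ lie outside $Z$. Applying \eqref{e:Weyl} to $p$ of them together with the $n$ largest entries of $t$ gives (c).

Conversely, in case (c) let $Z$ consist of $k$ zeros of $t$. Obtain $t'$ by replacing the other zeros with numbers $\varepsilon_1\ge\varepsilon_2\ge\dots>0$ such that $\varepsilon_1\cdots\varepsilon_p\sup_{n\ge0}\pi_n/\rho_{n+p}\le1$ for every $p$. Then \eqref{e:Weyl} holds. The same construction works in case (a) when $t$ has finite support, with $Z$ an infinite set of zeros whose complement is infinite. In case (a) with infinite support, let $Z$ be the set of all zeros and $t'=t$.

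In case (b), let $Z$ again be the set of all zeros, and list the other entries as $t_1\ge t_2\ge\cdots$. The numbers $\delta_n=\log(\rho_n/\pi_n)\ge0$ tend to $\infty$; let $n_0$ be the last index at which they vanish. Choose a positive nonincreasing nonsummable sequence $\langle\varepsilon_j\rangle_{j>n_0}$ with $\sum_{n_0<j\le n}\varepsilon_j\le\delta_n$. Put $t'_j=t_j$ for $j\le n_0$ and $t'_j=t_je^{\varepsilon_j}$ for $j>n_0$. On each of these two ranges $t'$ is nonincreasing and its partial products are at most those of $s$. So \eqref{e:Weyl} holds, and $\sum_j(1-t_j/t_j')=\infty$.
\end{proof}

\section{The proof for invertible operators}

We begin with two blocks. Let $\mathfrak A$ be a unital C*-algebra, let $P\in\mathfrak A$ be a projection, and put $P^\perp=I-P$ and $E(Y)=PYP+P^\perp YP^\perp$. Call $Y$ upper triangular if $P^\perp YP=0$. The map $E$ is multiplicative on upper triangular elements. For selfadjoint $B\in\mathfrak A$, the two Schur complements of $e^B$ are $S_1=Pe^BP$ and $S_2=(P^\perp e^{-B}P^\perp)^{-1}$, where functions are computed in the respective corners. Thus $\Delta(B)=\log S_1+\log S_2$. The upper triangular element
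$$T=T(B)=S_1^{1/2}+S_1^{-1/2}Pe^BP^\perp+S_2^{1/2}$$
has an upper triangular inverse, and it satisfies $T^*T=e^B$ and $E(T)=e^{\Delta(B)/2}$. We write $\re Y=(Y+Y^*)/2$ and $\ad_L(Y)=LY-YL$.

\begin{lemma}\label{L:field}
There is a map $X$ from the selfadjoint to the skew-adjoint elements of $\mathfrak A$ with the following properties.
\begin{enumerate}
\item[(i)] $E(\log TT^*)-2\re E\big(TX(B)T^{-1}\big)=\Delta(B)$, where $T=T(B)$.
\item[(ii)] $X(0)=0$, and $X$ is a $C^\infty$ map whose derivatives of every order are bounded on bounded sets.
\item[(iii)] $\pi(X(B))=0$ for every unital $*$-homomorphism $\pi$ with $\pi(P)=I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $u$, the element $T_u=E(T)+u(T-E(T))$ is invertible. Write its polar decomposition as $T_u=e^{L/2}\Omega$, where $L=L_u=\log T_uT_u^*$ and $\Omega$ is unitary, and put $Q=\Omega P\Omega^*$. The functions
$$\varphi(z)=\frac{z\coth(z/2)-2}{2\sinh(z/2)},\qquad \psi(z)=\frac{2\cosh(z/2)-z/\sinh(z/2)}{2\sinh(z/2)}$$
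are holomorphic for $|\operatorname{Im}z|<2\pi$, odd, and real on the real axis. The maps $e^{is\ad_L}$, $s\in\mathbb R$, are isometric. So $\ad_L$ has real spectrum, $\|(z-\ad_L)^{-1}\|\le1/|\operatorname{Im}z|$, and we can define
$$X_u=\Omega^*\big(\varphi(\ad_L)P+\psi(\ad_L)Q\big)\Omega .$$
A real odd function of $\ad_L$ takes selfadjoint elements to skew-adjoint ones, so $X_u^*=-X_u$. We claim that
\begin{equation}\label{e:du}
u\frac{d}{du}E(L_u)=2\re E(T_uX_uT_u^{-1}).
\end{equation}

Since $u\frac{d}{du}T_u=PT_u-T_uP$, we have $u\frac{d}{du}e^L=Pe^L+e^LP-2T_uPT_u^*$, that is,
$$e^{-L/2}\Big(u\frac{d}{du}e^L\Big)e^{-L/2}=2\cosh(\ad_L/2)P-2Q.$$
By Duhamel's formula the left side is $f(\ad_L)\big(u\frac{d}{du}L\big)$, where $f(z)=2\sinh(z/2)/z$. Writing $z$ for $\ad_L$, we get
$$u\frac{d}{du}L=z\coth(z/2)\,P-\frac{z}{\sinh(z/2)}\,Q .$$
On the other hand $T_uX_uT_u^{-1}=e^{z/2}(\Omega X_u\Omega^*)$, so
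$$2\re(T_uX_uT_u^{-1})=2\sinh(z/2)(\Omega X_u\Omega^*)=u\frac{d}{du}L+2\big(\cosh(z/2)Q-P\big).$$
Now $\cosh(z/2)Q=\re(T_uPT_u^{-1})$, and $E(T_uPT_u^{-1})=P$ by the multiplicativity of $E$. This proves \eqref{e:du}.

For $u>0$ we have $T_u=DTD^{-1}$ with $D=uP+P^\perp$. Hence $E(T_uYT_u^{-1})=E(TD^{-1}YDT^{-1})$ for every $Y\in\mathfrak A$. The elements $D^{-1}YD$ and $E(Y)+u(Y-E(Y))$ differ by some $N\in P\mathfrak AP^\perp$, and $E(TNT^{-1})=0$. Therefore
\begin{equation}\label{e:rescale}
E(T_uYT_u^{-1})=E\Big(T\big(E(Y)+u(Y-E(Y))\big)T^{-1}\Big).
\end{equation}

The map $(u,B)\mapsto X_u$ is composed of algebraic operations, exponentials, powers and logarithms of positive invertible elements, and the functions $\varphi,\psi$ of $\ad_L$. When $(u,B)$ stays in a bounded set, $T_u$ and $T_u^{-1}$ are uniformly bounded. All these functions are then given by Cauchy integrals over fixed contours on which the resolvents are uniformly bounded. So the map is $C^\infty$, with all derivatives bounded on bounded sets. At $u=0$ we have $Q=P$ and $\ad_L(P)=0$, whence $X_0=0$. Consequently $X_u/u$ has the same regularity, and we can put
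$$X(B)=\int_0^1\big(u^{-1}E(X_u)+X_u-E(X_u)\big)\,du .$$
By \eqref{e:du} and \eqref{e:rescale}, $2\re E(TX(B)T^{-1})=E(L_1)-E(L_0)$. This is (i), because $L_1=\log TT^*$ and $L_0=\Delta(B)$.

Finally, $\varphi(0)=\psi(0)=0$. If $B=0$, then $L=0$ and so $X_u=0$, which completes (ii). If $\pi(P)=I$, then also $\pi(Q)=I$ and so $\pi(X_u)=0$, which gives (iii).
\end{proof}

In the rest of this section $(\Phi,\Psi)$ stands for either of the pairs $(\Delta,E)$ and $(E,\Delta)$.

\begin{lemma}\label{L:two}
For every selfadjoint $B\in\mathfrak A$ there is a unitary $U\in\mathfrak A$ with $\Phi(UBU^*)=\Psi(B)$, such that $\pi(U)=I$ for every unital $*$-homomorphism $\pi$ with $\pi(P)=I$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:field}(ii), the skew-adjoint element $Y(s,C)=X(sC)/s$ extends smoothly to $s=0$, and it is a Lipschitz function of $(s,C)$ on bounded sets. Fix $s_0\in\{0,1\}$ and consider the equation
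$$U'(s)=Y\big(s,U(s)BU(s)^*\big)U(s),\qquad U(s_0)=I$$
in $\mathfrak A$. The solution is unitary as long as it exists, so it exists on all of $[0,1]$. If $\pi(P)=I$, then $\pi(U(s))=I$ by Lemma \ref{L:field}(iii).

Put $B_s=U(s)BU(s)^*$, $G=e^{sB_s}$, $T=T(sB_s)$ and $X=X(sB_s)$. Then
$$sG'=G\log G+XG-GX.$$
Multiply by $(T^*)^{-1}$ on the left and by $T^{-1}$ on the right. Since $G=T^*T$, we obtain
$$2s\re(T'T^{-1})=\log TT^*-2\re(TXT^{-1}).$$
Now apply $E$, and let $K=E(T)^2=e^{\Delta(sB_s)}$. The left side becomes $sK^{-1/2}K'K^{-1/2}$, and the right side becomes $\log K$ by Lemma \ref{L:field}(i). Thus $sK'=K\log K$. In particular $K'$ commutes with $K$ for $s>0$, so $s(\log K)'=\log K$. It follows that $\Delta(sB_s)/s$ is constant on $(0,1]$. Its limit as $s\to0$ is $E(B_0)$, because $\Delta(C)=E(C)+O(\|C\|^2)$. Hence
$$\Delta(B_1)=E(B_0).$$
For $\Phi=\Delta$ take $s_0=0$ and $U=U(1)$. For $\Phi=E$ take $s_0=1$ and $U=U(0)$.
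\end{proof}

In the next lemma a subscript indicates the projection that defines the two blocks.

\begin{lemma}\label{L:strong}
Let $B\in\M$ be selfadjoint and let $P_n\in\M$ be projections converging strongly to $I$. Then there are unitaries $U_n\in\M$ converging strongly to $I$ such that $\Phi_{P_n}(U_nBU_n^*)=\Psi_{P_n}(B)$ for all $n$.
\end{lemma}

\begin{proof}
The bounded $*$-strongly convergent sequences in $\M$ form a unital C*-algebra $\mathfrak A$, on which the limit is a unital $*$-homomorphism $\pi$. Apply Lemma \ref{L:two} to the constant sequence $\langle B\rangle$ and the projection $\langle P_n\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nest}]
Call a countable ordered set $J$ \emph{good} if for all $\M$, $\{E_j\}_{j\in J}$ and $B$, and for both choices of $(\Phi,\Psi)$, there is a unitary $U\in\M$ with $\Phi(UBU^*)=\Psi(B)$. Since $B$ can be replaced by any element of its orbit, the theorem holds for every good $J$. Sets with at most two elements are good by Lemma \ref{L:two}.

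\emph{Step 1: ordered sums.} Let $\mathcal P$ be a partition of $J$ into intervals. Let $\Phi_{\mathcal P}$ and $\Psi_{\mathcal P}$ be the maps defined by the coarser family of projections $\sum_{j\in\Lambda}E_j$, $\Lambda\in\mathcal P$. Taking the minimum in \eqref{e:Schur} in two stages shows that $\Delta=\Delta\circ\Delta_{\mathcal P}$, and clearly $E=E\circ E_{\mathcal P}$. The maps $\Delta$ and $E$ act block by block on operators that are block diagonal for $\mathcal P$. The maps $\Delta_{\mathcal P}$ and $E_{\mathcal P}$ commute with conjugation by block diagonal unitaries. Assume that
\begin{equation}\label{e:coarse}
\Phi_{\mathcal P}(WBW^*)=\Psi_{\mathcal P}(B)=\bigoplus_{\Lambda\in\mathcal P}B_\Lambda
\end{equation}
for some unitary $W\in\M$, and that every $\Lambda\in\mathcal P$ is good. Choose unitaries $V_\Lambda$ in the corners with $\Phi(V_\Lambda B_\Lambda V_\Lambda^*)=\Psi(B_\Lambda)$. Then $U=(\bigoplus V_\Lambda)W$ satisfies $\Phi(UBU^*)=\Psi(B)$. In particular, an ordered sum of good sets indexed by a good set is good, and so all finite sets are good.

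\emph{Step 2: $J=\N$.} By Step 1 it is enough to obtain \eqref{e:coarse} for some partition into finite intervals. Let $P_n=E_1+\dots+E_n$ and let $\{y_i\}$ be dense in $H$. We construct integers $0=n_0<n_1<\cdots$ and unitaries $I=W_0,W_1,\dots$ such that $W_m$ satisfies \eqref{e:coarse} for the partition
$$(n_0,n_1],\ \dots,\ (n_{m-1},n_m],\ (n_m,\infty).$$
Given $W_m$, apply Lemma \ref{L:strong} in the corner of $I-P_{n_m}$ to the last block $B_{(n_m,\infty)}$ and the projections $P_n-P_{n_m}$, $n>n_m$. By the computation in Step 1, the unitary $(P_{n_m}+U_n)W_m$ satisfies \eqref{e:coarse} for the partition with one more cut at $n$. Call it $W_{m+1}$, where $n=n_{m+1}$ is so large that
$$\|(W_{m+1}-W_m)y_i\|\le2^{-m}\quad\text{for }i\le m.$$

The sequence $W_m$ converges strongly to an isometry $W\in\M$, and $P_{n_m}W=P_{n_m}W_m$ for every $m$. Hence $P_{n_m}WW^*P_{n_m}=P_{n_m}$, so $W$ is unitary. Let $\mathcal P$ consist of all the intervals $(n_{m-1},n_m]$. The first $m$ blocks of $\Phi_{\mathcal P}(WBW^*)$ depend on $W$ only through $P_{n_m}W$. Therefore \eqref{e:coarse} holds.

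\emph{Step 3: conclusion.} Let $S_j^{\rm op}$ and $\Delta^{\rm op}$ refer to the reversed order. Factor $G=T^*T$ with $T$ and $T^{-1}$ upper triangular for the three blocks $i<j$, $i=j$, $i>j$. Then $G^{-1}=R^*R$ with $R=(T^*)^{-1}$ lower triangular, so $S_j^{\rm op}(G^{-1})=S_j(G)^{-1}$. Thus $\Delta^{\rm op}(-B)=-\Delta(B)$, and the reverse of a good set is good.

By Hausdorff's theorem (see \cite[Chapter 5]{Rosenstein}), the countable ordered sets that contain no copy of $\mathbb Q$ form the smallest class that contains the one point set and is closed under ordered sums indexed by finite sets, by $\N$, and by the reverse of $\N$. So all of them are good.
\end{proof}

\begin{corollary}\label{C:bounded}
If $B$ is bounded and selfadjoint, then $\Tri(e^B)=\{e^d\mid d\in\D(B)\}$.
\end{corollary}

\begin{proof}
Let $\M=B(H)$, and let the $E_j$ be the projections onto the vectors of an orthonormal basis. By \eqref{e:Schur} and Proposition \ref{P:GS}(ii), $\Delta(\U(2B))$ consists of the diagonal operators with entries $2\log t_j$, $t\in\Tri(e^B)$. Apply Theorem \ref{T:nest}.
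\end{proof}

\section{The proof of the main theorem}

Until Lemma \ref{L:rotation} we assume that $A$ is injective, and we put $B=\log A$. Fix a sequence $d$ such that either $d\in\D(B)$ (the \emph{additive case}) or $e^d\in\Tri(A)$ (the \emph{multiplicative case}). Part (i) of Theorem \ref{T:main} asserts that $d\in\C(B)$.

To treat the two cases together, we attach to $d$ a linearly independent sequence $\{x_j\}$ with dense span. In the additive case it is an orthonormal basis with $(Bx_j,x_j)=d_j$. In the multiplicative case, Lemma \ref{L:elem}(i) provides an upper triangular $T$ with $|T|=A$ whose diagonal entries $\lambda_j$ are pairwise distinct and satisfy $|\lambda_j|=e^{d_j}$. We then let $x_j$ be an eigenvector for $\lambda_j$ in the span of the first $j$ basis vectors.

For $F\subset\N$, let $H_F$ be the closed span of $\{x_j\mid j\in F\}$. For finite $F$, let $\beta_1(F)\ge\dots\ge\beta_{|F|}(F)$ be the eigenvalues of the compression of $B$ to $H_F$ in the additive case, and one half of the logarithms of the eigenvalues of the compression of $A^2$ to $H_F$ in the multiplicative case. Then
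\begin{equation}\label{e:sum}
\sum_{i=1}^{|F|}\beta_i(F)=\sum_{j\in F}d_j .
\end{equation}
In the multiplicative case this holds because $H_F$ is invariant under $T$, so both sides equal $\log|\det (T|_{H_F})|$.

The smallest value $\beta_{\min}(F)$ decreases as $F$ grows, and
\begin{equation}\label{e:min}
\inf_F\beta_{\min}(F)=-\infty\quad\text{if $B$ is unbounded.}
\end{equation}
Indeed, a finite infimum makes $A$ invertible in the multiplicative case. In the additive case it makes the form of $B$ bounded on a dense subspace of the domain, so the closed operator $B$ is bounded.

We say that a nonempty set $J\subset\N$ \emph{splits} if $H_J\perp H_{\N\setminus J}$, the subspace $H_J$ reduces $B$, and $B$ is bounded on $H_J$.

\begin{lemma}\label{L:reduce}
It is enough to prove that $d\in\C(B)$ under the additional assumptions that no set splits, that $B$ is unbounded, and that $0$ is the largest point of the essential spectrum of $B$.
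\end{lemma}

\begin{proof}
Take a maximal family of pairwise disjoint sets that split, and let $J_0$ be the complement of their union. Then $H$ is the orthogonal sum of $H_{J_0}$ and the corresponding subspaces $H_J$. All of them reduce $B$, and in the multiplicative case they reduce $T$. So each summand, with its part of $d$ and of $\{x_j\}$, is again in the additive or the multiplicative case. For $J$ in the family, $d|_J\in\C(B|_{H_J})$ by Corollary \ref{C:bounded}. By Lemma \ref{L:elem}(iii) it remains to treat $H_{J_0}$ when $J_0\ne\emptyset$. By maximality no subset of $J_0$ splits, and in particular $B$ is unbounded on $H_{J_0}$. So we may assume the first two properties.

If $B$ has no essential spectrum, it has a basis of eigenvectors with eigenvalues $\mu_1\ge\mu_2\ge\dots\to-\infty$, and $\mu\in\C(B)$. The min-max principle gives $\beta_i(F)\le\mu_i$, so $\sum_{j\in F}d_j\le\sum_{i\le|F|}\mu_i$ by \eqref{e:sum}. Hence $d_j\to-\infty$, and Lemma \ref{L:weak}(i) applies to the nonincreasing rearrangement of $d$. Otherwise, we obtain the third property by multiplying $A$ by a positive constant.
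\end{proof}

We make these three assumptions from now on. The positive part $B_+$ is compact. Let $\alpha_1\ge\alpha_2\ge\cdots$ be its nonzero eigenvalues, followed by zeros if there are only finitely many. By the min-max principle,
\begin{equation}\label{e:minmax}
\beta_i(F)\le\alpha_i .
\end{equation}
Together with \eqref{e:sum}, this shows that only finitely many $d_j$ exceed any given positive number. List the positive entries of $d$ as $p_1\ge p_2\ge\cdots$, again followed by zeros if necessary. Let $F_n$ be the set of indices of the nonzero terms among $p_1,\dots,p_n$. Put
$$\delta_n=\sum_{i\le n}(\alpha_i-p_i)\ge0,\qquad\sigma=\liminf_n\delta_n,\qquad\nu=\sum_{d_j<0}|d_j| .$$
For bounded operators and in the additive case, the next lemma corresponds to the trace and decoupling results of \cite[Section 3]{BJ1}.

\begin{lemma}\label{L:necessary}
\begin{enumerate}
\item[(i)] $\sigma+\nu=\infty$.
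\item[(ii)] If $\sigma=0$, then $B\le0$ and $d_j<0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a finite nonempty set $F$. Applying \eqref{e:sum} and \eqref{e:minmax} to $F\cup F_n$ gives
$$\sum_{i\le n}p_i-\nu\le\sum_{j\in F\cup F_n}d_j\le\sum_{i\le n+|F|}\alpha_i+\beta_{\min}(F).$$
Since $\alpha_n\to0$, it follows that $-\beta_{\min}(F)\le\sigma+\nu$. Now use \eqref{e:min}.

(ii) Assume that $J=\{j\mid d_j>0\}$ is nonempty. We will show that $J$ splits. Put $\beta_i(F_n)=0$ for $i>|F_n|$. Then $\delta_n=\sum_{i\le n}(\alpha_i-\beta_i(F_n))$ is a sum of nonnegative terms. Let $n$ run through a subsequence along which $\delta_n\to0$. Then $\beta_i(F_n)\to\alpha_i$ for each $i$. Also $\beta_{\min}(F_n)\ge-\delta_n$, so by monotonicity $\beta_{\min}(F_m)\ge0$ for every $m$.

Let $R=B$ in the additive case and $R=A^2-I$ in the multiplicative case. Write $R_+=\sum_ir_iu_i\otimes u_i$, where the $r_i$ are nonincreasing and the $u_i$ with $r_i>0$ are orthonormal. We have shown that the compressions of $R$ to $H_{F_n}$ are positive and that their eigenvalues converge to the $r_i$. Fix $m$ with $r_m>r_{m+1}$, and let $Q_n$ be the projection onto the span of the first $m$ eigenvectors of the compression. Since
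$$R\le r_{m+1}I+\sum_{i\le m}(r_i-r_{m+1})u_i\otimes u_i,$$
taking the trace over $Q_nH$ gives
$$\sum_{i\le m}r_i-o(1)\le mr_{m+1}+\sum_{i\le m}(r_i-r_{m+1})\|Q_nu_i\|^2 .$$
So $\|Q_nu_i\|\to1$ for $i\le m$. It follows that $H_J$ contains the range of $R_+$. The inequality $\|R_-^{1/2}x\|\le\|R_+^{1/2}x\|$ holds on each $H_{F_n}$, and hence on $H_J$ because $R_-^{1/2}$ is closed. Therefore every vector of $H_J$ that is orthogonal to the range of $R_+$ lies in $\ker R$. So $H_J$ reduces $B$, and $B$ is bounded and positive on $H_J$. In the additive case this already says that $J$ splits.

In the multiplicative case we must still check that $x_i\perp H_J$ for $i\notin J$. On $H_J$ the operator $T$ is bounded below and has dense range, so $TH_J=H_J$. For $x\in H_J$ and $y\perp H_J$ we have $(Ty,Tx)=(y,A^2x)=0$. Hence $H_J$ reduces $T$. Let $y$ now be the projection of $x_i$ onto $H_J$, and assume that $y\neq0$. Then $Ty=\lambda_iy$ with $|\lambda_i|\le1$, while $A\ge I$ on $H_J$. This forces $|\lambda_i|=1$ and $A^2y=y$, so $T^*y=\bar\lambda_iy$. As the eigenvalues are distinct, $y\perp x_j$ for all $j\ne i$, which is impossible for a nonzero vector of $H_J$. So $J$ splits in this case too.

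Since no set splits, $J$ is empty. Then $\sum_i\alpha_i=\sigma=0$, that is, $B\le0$. If $d_i=0$ for some $i$, then $Rx_i=0$. In the multiplicative case this gives $T^*x_i=\bar\lambda_ix_i$, and so $x_i\perp x_j$ for $j\ne i$. In both cases $\{i\}$ would split.
\end{proof}

We are left with the two cases $\sigma=\infty$ and $\nu=\infty$. In each of them we will find $c\in\C(B)$ with $\inf c=-\infty$ and $d\prec_{wb}c$, and then invoke Lemma \ref{L:weak}(ii). The next lemma supplies the sequences $c$. The construction in its last part is a standard one (cf.\ \cite{Horn1,GM}).

\begin{lemma}\label{L:supply}
Let $H_1=\chi_{[-1,\infty)}(B)H$.
\begin{enumerate}
\item[(i)] For every orthonormal family $\{f_i\}\subset H_1$, the numbers $(Bf_i,f_i)$ form a subfamily of some $c\in\C(B)$ with $\inf c=-\infty$.
\item[(ii)] If $B_+$ has finite rank, there is an orthonormal sequence $\{g_i\}\subset\chi_{[-1,0]}(B)H$ with $(Bg_i,g_i)\to0$.
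\item[(iii)] If $\sigma>0$, there is a summable infinite sequence $\varepsilon$ of positive numbers with the following property. If $q_1\ge q_2\ge\cdots$ lists the positive entries of $d$ together with the entries of $\varepsilon$, then the sums $\sum_{i\le n}(\alpha_i-q_i)$ are nonnegative and have a positive lower limit.
\item[(iv)] For $q$ as in {\rm(iii)}, there is an orthonormal sequence $\{f_i\}\subset H_1$ with $(Bf_i,f_i)=q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Complete the family to an orthonormal basis of $H_1$, and add orthonormal bases of the subspaces $\chi_{[-m-1,-m)}(B)H$, $m\ge1$. Infinitely many of these subspaces are nonzero. Apply Corollary \ref{C:bounded} and Lemma \ref{L:elem}(iii).

(ii) Since $0$ is in the essential spectrum, $\chi_{[-\eta,0]}(B)$ has infinite rank for every $\eta>0$.

(iii) There are $\eta>0$ and $n_0\ge0$ such that $p_i>0$ for $i\le n_0$ and $\delta_n\ge2\eta$ for $n>n_0$. This is clear if all $p_i$ are positive. Otherwise let $n_0$ be the number of positive $p_i$. Then $\delta_n$ is nondecreasing for $n\ge n_0$, and $\delta_{n_0+1}=0$ would force $\alpha_{n_0+1}=0$ and $\sigma=0$. Now choose $\varepsilon$ with sum at most $\eta$, and with entries smaller than $p_{n_0}$ if $n_0\ge1$. The sums in question equal $\delta_n$ for $n\le n_0$ and are at least $\delta_n-\eta$ for $n>n_0$.

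(iv) Call $(Bf,f)$ the value of a unit vector $f$. We keep a stock of orthonormal vectors with positive values $a_1\ge a_2\ge\cdots$, which is finite or has $a_i\to0$. We require that $\sum_{i\le n}q_i\le\sum_{i\le n}a_i$ for all $n$, and that $\sum_iq_i<\sum_ia_i$ if the stock is finite. By (iii), we can start with the eigenvectors of $B_+$.

Let $m$ be the largest index with $a_m\ge q_1$. If the stock has an $(m+1)$st vector, replace the $m$th and $(m+1)$st vectors by an orthonormal basis of their span with values $q_1$ and $a_m+a_{m+1}-q_1$. Remove the first of these and call it $f_1$. If the $m$th vector is the last one and $a_m=q_1$, remove it and call it $f_1$. If it is the last one and $a_m>q_1$, let an unused $g_i$ from (ii) play the role of the $(m+1)$st vector. We choose its value so close to $0$ that the new value in the stock is positive and the new total exceeds $\sum_{i\ge2}q_i$.

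The new stock satisfies the requirements with respect to $q_2,q_3,\dots$. For $n<m$ this holds because $q_{i+1}\le q_1\le a_i$ for $i\le n$. For $n\ge m$ it follows from the previous inequality for $n+1$, or from the inequality between the totals. Repeating the step gives $f_2,f_3,\dots$.
\end{proof}

\begin{lemma}\label{L:sigma}
If $\sigma=\infty$, then $d\in\C(B)$.
\end{lemma}

\begin{proof}
Here all $\alpha_i$ are positive. By Lemma \ref{L:supply}(i) there is $c=\alpha\oplus\gamma\in\C(B)$ with $\inf\gamma=-\infty$. To prove that $d\prec_{wb}c$ we may increase the entries of $d$. Replace the nonpositive ones by entries of the sequence $\varepsilon$ of Lemma \ref{L:supply}(iii), each used at most once. After rearranging, $d$ is positive and nonincreasing, and the sums $\delta_n=\sum_{i\le n}(\alpha_i-d_i)$ are nonnegative and tend to $\infty$.

Choose $n\ge 1$ with $\delta_n=\min_{m\ge n}\delta_m$ and $\delta_n\ge d_1+|\gamma_1|$. Then
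$$\langle d_1,\dots,d_{n+1}\rangle\prec_w\langle\alpha_1,\dots,\alpha_n,\gamma_1\rangle .$$
The remaining terms satisfy $\sum_{i\le m}(\alpha_{n+i}-d_{n+1+i})\ge\delta_{n+m}-\delta_n$, so these sums are again nonnegative and tend to $\infty$. Repeating the construction with $\gamma_2,\gamma_3,\dots$ exhausts both $c$ and $d$.
\end{proof}

\begin{lemma}\label{L:nu}
If $\nu=\infty$, then $d\in\C(B)$.
\end{lemma}

\begin{proof}
There is $c=c'\oplus\gamma\in\C(B)$ with $\inf c=-\infty$ such that $c'$ dominates the nonnegative entries of $d$ term by term and $\limsup_i\gamma_i\ge0$. If $\sigma=0$, this follows from Lemma \ref{L:necessary}(ii) and Lemma \ref{L:supply}(i) and (ii), with $c'$ empty. If $\sigma>0$, it follows from Lemma \ref{L:supply}(i) and (iv): we assign entries of $\varepsilon$ to the zeros of $d$ and keep infinitely many of them for $\gamma$.

It remains to partition $\gamma$ and the negative entries of $d$ into blocks. Let $\gamma_i$ be the first unused entry of $\gamma$. Since $\nu=\infty$, there is $m\ge1$ such that the first $m$ unused negative entries of $d$ have sum at most $\gamma_i-1$. Choose $m-1$ further unused entries of $\gamma$, each larger than $-1/m$ and larger than all these $m$ entries of $d$. Together with $\gamma_i$ they weakly majorize the chosen entries of $d$. Iterating, we obtain $d\prec_{wb}c$.
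\end{proof}

Lemmas \ref{L:reduce}, \ref{L:necessary}(i), \ref{L:sigma} and \ref{L:nu} prove part (i) of Theorem \ref{T:main}. For part (ii) we need one more construction, a matrix form of the classical Takenaka--Malmquist system.

\begin{lemma}\label{L:rotation}
Let $0\le v_j\le1$ for $j\in\N$. There is an isometry $U:\ell^2(\N)\to\ell^2(\{0\}\cup\N)$ with $Ue_j\in\spn\{e_0,\dots,e_j\}$ and $(Ue_j,e_j)=v_j$. If $\sum_j(1-v_j)=\infty$, then for each $1\le m\le\infty$ there is an upper triangular coisometry on $\ell^2(\N)$ with diagonal $v$ and with kernel of dimension $m$.
\end{lemma}

\begin{proof}
Put $h_0=e_0$ and
$$Ue_j=v_je_j+(1-v_j^2)^{1/2}h_{j-1},\qquad h_j=(1-v_j^2)^{1/2}e_j-v_jh_{j-1}.$$
Then $Ue_1,\dots,Ue_n,h_n$ is an orthonormal basis of $\spn\{e_0,\dots,e_n\}$, which proves the first assertion. Moreover $|(h_n,e_i)|\le v_{i+1}\cdots v_n$. If $\sum_j(1-v_j)=\infty$, this tends to $0$ for each $i$, so $U$ is onto. Following $U$ by the projection onto $\ell^2(\N)$ gives the coisometry for $m=1$. In general, partition $\N$ into $m$ sets on each of which $\sum_j(1-v_j)$ diverges, and take a direct sum.
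\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
Let $k\ge1$. By part (i), or by Corollary \ref{C:bounded} if $A$ has finite rank, $d\in\D(\log A_0)$ if and only if $e^d\in\Tri(A_0)$.

Assume that $Z$ and $d$ are as in (ii). Let $T_0$ be an upper triangular operator on $\ell^2(\N\setminus Z)$ with diagonal $e^d$ and with modulus unitarily equivalent to $A_0$. Put $v_j=t_je^{-d_j}\in[0,1]$ for $j\notin Z$.

If $|Z|=k$, we may assume that $1\in Z$ by Lemma \ref{L:elem}(ii). The construction of Lemma \ref{L:rotation}, with $e_1$ in the role of $e_0$, gives an upper triangular isometry $U:\ell^2(\N\setminus Z)\to\ell^2(\N)$ with diagonal $v$. Let $T$ equal $UT_0$ on $\ell^2(\N\setminus Z)$ and $0$ on $\ell^2(Z)$. If $|Z|<k$, the same lemma gives an upper triangular coisometry $V$ on $\ell^2(\N\setminus Z)$ with diagonal $v$ and with kernel of dimension $k-|Z|$. Let $T=T_0V\oplus0$. In both cases $T$ is upper triangular with diagonal $t$, and $|T|$ is unitarily equivalent to $A$.

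Conversely, let $T$ be upper triangular in $\{e_j\}$ with diagonal $t$ and $|T|=A$. We proceed as in Arveson's inner-outer factorization \cite{Arveson}. Let $K_n$ be the closed span of $\{T^*e_j\mid j\ge n\}$. Then $K_n\perp e_1,\dots,e_{n-1}$. So the subspaces $K_n$ decrease from $K_1=(\ker A)^\perp$ to $\{0\}$, in steps of codimension at most one. Put $Z=\{n\mid K_n=K_{n+1}\}$. For $n\in Z$ we have $T^*e_n\in K_{n+1}$, so $t_n=0$. For $n\notin Z$ choose a unit vector $f_n\in K_n\ominus K_{n+1}$ with $(e_n,f_n)\ge0$. These vectors form an orthonormal basis of $(\ker A)^\perp$. By Proposition \ref{P:GS}, the numbers
$$e^{d_n}=\dist\big(Tf_n,\spn\{Tf_j\mid j<n,\ j\notin Z\}\big),\qquad n\notin Z,$$
form an element of $\Tri(A_0)$.

Since $f_j\perp K_{j+1}$, we have $Tf_j\in\spn\{e_1,\dots,e_j\}$, and hence $|(Tf_n,e_n)|\le e^{d_n}$. Since $T^*e_n-(T^*e_n,f_n)f_n$ lies in $K_{n+1}$, which is orthogonal to $e_n$, we get
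\begin{equation}\label{e:inner}
t_n=(e_n,f_n)(Tf_n,e_n)\le(e_n,f_n)e^{d_n}\le e^{d_n}.
\end{equation}
The space $\spn\{e_1,\dots,e_n\}$ is orthogonal to $f_j$ for $j>n$. So it meets $\ker A$ in a subspace of dimension at least $|Z\cap[1,n]|$, and therefore $|Z|\le k$. In particular $|Z|=k$ if $Z$ is infinite.

Finally, assume that $Z$ is finite and $\sum_{n\notin Z}(1-t_ne^{-d_n})<\infty$. By \eqref{e:inner}, $\sum_{n\notin Z}\|e_n-f_n\|^2<\infty$. The isometry $e_n\mapsto f_n$, $n\notin Z$, is then a compact perturbation of the inclusion of a subspace of codimension $|Z|$, and the two maps have the same Fredholm index. The range of the isometry has codimension $k$, so $k=|Z|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} Alekseev, A., Meinrenken, E., and Woodward, C., \textit{Linearization of Poisson actions and singular values of matrix products}, Ann. Inst. Fourier \textbf{51} (2001), 1691--1717.

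\bibitem{AMRS} Antezana, J., Massey, P., Ruiz, M., and Stojanoff, D., \textit{The Schur--Horn theorem for operators and frames with prescribed norms and frame operator}, Illinois J. Math. \textbf{51} (2007), 537--560.

\bibitem{Arveson} Arveson, W., \textit{Interpolation problems in nest algebras}, J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem{Beltita} Belti\c t\u a, D., \textit{Iwasawa decompositions of some infinite-dimensional Lie groups}, arXiv:math/0701404.

\bibitem{Boalch} Boalch, P., \textit{Stokes matrices, Poisson Lie groups and Frobenius manifolds}, Invent. Math. \textbf{146} (2001), 479--506.

\bibitem{BJ} Bownik, M. and Jasper, J., \textit{The Schur--Horn theorem for operators with finite spectrum}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5099--5140.

\bibitem{BJ1} Bownik, M. and Jasper, J., \textit{Diagonals of self-adjoint operators I: compact operators}, arXiv:2212.08182.

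\bibitem{BJ2} Bownik, M. and Jasper, J., \textit{Diagonals of self-adjoint operators II: non-compact operators}, arXiv:2304.14468.

\bibitem{BJ3} Bownik, M. and Jasper, J., \textit{Diagonals of self-adjoint operators III: the kernel problem for compact operators}, arXiv:2612.05837.

\bibitem{BJS} Bownik, M., Jasper, J., and Siudeja, B., \textit{The Schur--Horn theorem for unbounded operators with discrete spectrum}, Bull. London Math. Soc. \textbf{49} (2017), 148--164.

\bibitem{Duistermaat} Duistermaat, J. J., \textit{On the similarity between the Iwasawa projection and the diagonal part}, M\'em. Soc. Math. France \textbf{15} (1984), 129--138.

\bibitem{GW} Ginzburg, V. L. and Weinstein, A., \textit{Lie--Poisson structure on some Poisson Lie groups}, J. Amer. Math. Soc. \textbf{5} (1992), 445--453.

\bibitem{GK} Gohberg, I. C. and Kre\u\i n, M. G., \textit{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., Providence, RI, 1969.

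\bibitem{GM} Gohberg, I. C. and Markus, A. S., \textit{Some relations between eigenvalues and matrix elements of linear operators}, Mat. Sb. \textbf{64} (1964), 481--496.

\bibitem{Horn1} Horn, A., \textit{Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. \textbf{76} (1954), 620--630.

\bibitem{Horn2} Horn, A., \textit{On the eigenvalues of a matrix with prescribed singular values}, Proc. Amer. Math. Soc. \textbf{5} (1954), 4--7.

\bibitem{Kadison} Kadison, R., \textit{The Pythagorean Theorem II: the infinite discrete case}, Proc. Natl. Acad. Sci. USA \textbf{99} (2002), 5217--5222.

\bibitem{KL} Kaftal, V. and Larson, D. R., \textit{Admissible sequences for positive operators}, arXiv preprint (2018).

\bibitem{KW} Kaftal, V. and Weiss, G., \textit{An infinite dimensional Schur--Horn Theorem and majorization theory}, J. Funct. Anal. \textbf{259} (2010), 3115--3162.

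\bibitem{KV} Kashiwara, M. and Vergne, M., \textit{The Campbell--Hausdorff formula and invariant hyperfunctions}, Invent. Math. \textbf{47} (1978), 249--272.

\bibitem{Kostant} Kostant, B., \textit{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 413--455.

\bibitem{Larson} Larson, D. R., \textit{Nest algebras and similarity transformations}, Ann. of Math. \textbf{121} (1985), 409--427.

\bibitem{LW} Loreaux, J. and Weiss, G., \textit{Majorization and a Schur--Horn Theorem for positive compact operators, the nonzero kernel case}, J. Funct. Anal. \textbf{268} (2015), 703--731.

\bibitem{MT} M\"uller, V. and Tomilov, Yu., \textit{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3565--3595.

\bibitem{Neumann} Neumann, A., \textit{An infinite-dimensional version of the Schur--Horn convexity theorem}, J. Funct. Anal. \textbf{161} (1999), 418--451.

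\bibitem{Rosenstein} Rosenstein, J. G., \textit{Linear orderings}, Academic Press, New York, 1982.

\bibitem{Schur} Schur, I., \textit{\"Uber eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie}, Sitzungsber. Berliner Math. Ges. \textbf{22} (1923), 9--20.

\bibitem{Weyl} Weyl, H., \textit{Inequalities between the two kinds of eigenvalues of a linear transformation}, Proc. Natl. Acad. Sci. USA \textbf{35} (1949), 408--411.

\bibitem{Zhao} Zhao, G., \textit{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292.

\end{thebibliography}
\end{document}
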